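\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\br}{\bar\rho}
\newcommand{\bu}{\bar u}
\newcommand{\bX}{\bar X}
\newcommand{\tr}{\tilde\rho}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Loss of regularity for compressible Navier--Stokes]
{Instantaneous loss of regularity for the compressible Navier--Stokes equations}
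\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the barotropic compressible Navier--Stokes equations on $\T^d$, $d=2,3$.
Let $1\le p<\infty$, and let either $0<s<d/p$, or $s=d/p$ and $q>1$. We show that the
initial density of any smooth solution on $[0,T]$ has a perturbation, arbitrarily small in
$B^s_{p,q}\cap L^\infty$, with the following property. There is exactly one finite energy
weak solution with the perturbed data, its density is continuous and positive, and at no
time $t\in(0,T]$ does this density belong to $B^s_{p,\infty}$ on any ball. The initial
velocity is not changed. In particular, the equations do not propagate $BV$ regularity of
the density, nor $W^{1,p}$ regularity for $p\le d$, nor $H^s$ regularity for $0<s\le d/2$,
and the summation index in the critical space $B^{d/p}_{p,1}$ cannot be increased, even for
densities that are uniformly close to a constant.
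\end{abstract}
\maketitle

{\small Keywords: compressible Navier--Stokes equations, ill-posedness, instantaneous loss
of regularity, critical spaces, effective viscous flux.}

\section{Introduction}

The subject of this paper is the regularity of the density $\rho$ in the barotropic
compressible Navier--Stokes equations,
\begin{equation}\label{cns}
\p_t\rho+\dv(\rho u)=0,\qquad
\p_t(\rho u)+\dv(\rho u\otimes u)+\na P(\rho)=\cL u
\end{equation}
on $[0,T]\times\T^d$, where $\T^d=\R^d/\Z^d$, $d\in\{2,3\}$, and
\[
\cL u:=\mu\Delta u+(\lambda+\mu)\na\dv u,\qquad P(\rho):=\rho^\gamma .
\]
We assume that $\gamma>1$, $\mu>0$ and $2\mu+3\lambda\ge0$, and we set $\nu:=2\mu+\lambda$.
By a \emph{smooth solution} we mean a $C^\infty$ solution with positive density.

Local well-posedness of \eqref{cns} goes back to Nash \cite{Nash}. Solonnikov \cite{Sol}
proved it for densities in $W^{1,p}$ with $p>d$. Danchin \cite{D1,D2} reached the scaling
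critical setting, in which the density lies in $B^{d/p}_{p,1}$ and the velocity in
$B^{d/p-1}_{p,1}$, $1<p<2d$; see also \cite{Has}. In all of these results the velocity
belongs to $L^1_tW^{1,\infty}_x$, and the density keeps its initial regularity.

Solutions also exist for much rougher densities. Lions \cite{Lions} and Feireisl, Novotn\'y
and Petzeltov\'a \cite{FNP} constructed global weak solutions of finite energy for
$\gamma>d/2$. Hoff \cite{H1} constructed global solutions of small energy whose density is
merely bounded; see also \cite{DFP}. Some regularity is known to persist in these classes.
Bresch and Jabin \cite{BJ} propagate a logarithmic amount of regularity for weak solutions.
Hoff and Santos \cite{HS} showed that Hoff's solutions have a log-Lipschitz velocity, and
hence a H\"older continuous flow. Piecewise H\"older and tangential regularity persist
by \cite{H2,DFP}.

This leaves open a basic question. \emph{Suppose that the initial velocity is smooth, and
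that the initial density is bounded, bounded away from zero, and lies in a space such as
$BV$, $W^{1,d}$ or $H^{d/2}$. Does the density stay in this space, at least for a short
time?} For the inhomogeneous incompressible Navier--Stokes equations a bounded density
already gives a Lipschitz flow \cite{DM}, so that $BV$ and $W^{1,p}$ regularity persist.
For the linear continuity equation, a suitably chosen non-Lipschitz velocity destroys
regularity at once \cite{ACM}. In \eqref{cns}, however, the velocity cannot be chosen. It
is produced by the density through a parabolic equation, and the pressure damps the
oscillations of the density.

As for ill-posedness of \eqref{cns}, Chen, Miao and Zhang \cite{CMZ} and Iwabuchi and Ogawa
\cite{IO} showed that continuous dependence fails in the critical Besov spaces with large
$p$, where the velocity has negative regularity. Closer to the question above, Hoff and
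Perepelitsa \cite{HP} proved, for a model system in the half-plane, that a density jump
meeting the boundary forms a cusp instantly.

Much more is known for inviscid incompressible equations. Bourgain and Li \cite{BL} proved
strong ill-posedness of the Euler equations in critical Sobolev and Besov spaces; see also
\cite{EJ,SK}. C\'ordoba and Mart\'inez-Zoroa \cite{CM} proved non-existence in Sobolev
spaces for the SQG equation. Instantaneous loss of supercritical regularity, for solutions
that are unique in a suitable class, was obtained by C\'ordoba, Mart\'inez-Zoroa and
O\.za\'nski for the 2D Euler equations \cite{CMO1} and for SQG \cite{CMO2}; see also
\cite{CMX}.

Here we answer the question in the negative, for every Besov space of positive order with
$p<\infty$ that is not contained in $B^{d/p}_{p,1}$. The loss takes place near every smooth
solution, at every positive time, and in every ball.

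\subsection{Main results}

Throughout the paper we fix $T>0$, $p\in[1,\infty)$, $q\in[1,\infty]$ and $s$ such that
\begin{equation}\label{range}
0<s<\frac dp,\qquad\text{or}\qquad s=\frac dp\ \text{ and }\ q>1 .
\end{equation}
We write $D_hf(x):=f(x+h)-f(x)$. Since $s<4$, a norm on $B^s_{p,q}=B^s_{p,q}(\T^d)$ is given by
\begin{equation}\label{besov}
\|f\|_{B^s_{p,q}}:=\|f\|_{L^p}
+\Big\|\Big(2^{ks}\sup_{|h|\le2^{-k}}\|D_h^4f\|_{L^p}\Big)_{k\ge0}\Big\|_{\ell^q}.
\end{equation}
For a ball $U$ we denote by $B^s_{p,q}(U)$ the space of restrictions to $U$. Our first
result concerns smooth solutions.

\begin{thm}[Norm inflation]\label{T1}
Let $(\br,\bu)$ be a smooth solution of \eqref{cns} on $[0,T]$, and let
$0<\eps<\min\{T,1/10\}$. There exist $h_0>0$ and a smooth solution $(\rho,u)$ on $[0,T]$
with $u(0)=\bu(0)$ such that
\begin{equation}\label{small}
\|\rho(0)-\br(0)\|_{B^s_{p,q}}+\|\rho-\br\|_{L^\infty([0,T]\times\T^d)}\le\eps ,
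\end{equation}
and such that for every $t\in[\eps,T]$ and $x\in\T^d$ there is $h\in\R^d$ with
$h_0\le|h|\le\eps$ and
\begin{equation}\label{large}
\|D_h^4\rho(t)\|_{L^p(B(x,\eps))}\ge\eps^{-1}|h|^s .
\end{equation}
\end{thm}

We will apply Theorem~\ref{T1} infinitely many times. The limit is not smooth, and we
identify it within the following large class.

\begin{defn}[Finite energy weak solution]\label{def}
A pair $(\rho,u)$ is a \emph{finite energy weak solution} on $[0,T]$ with data
$(\rho_0,u_0)$ if $0\le\rho\in C_w([0,T];L^\gamma)$, $u\in L^2(0,T;H^1)$,
$\rho u\in C_w([0,T];L^{2\gamma/(\gamma+1)})$, the equations \eqref{cns} hold in the sense
of distributions, $(\rho,\rho u)(0)=(\rho_0,\rho_0u_0)$, and for almost every $t$
\[
\int\Big(\frac{\rho|u|^2}2+\frac{\rho^\gamma}{\gamma-1}\Big)(t)
+\int_0^t\!\!\int\big(\mu|\na u|^2+(\lambda+\mu)(\dv u)^2\big)
\le\int\Big(\frac{\rho_0|u_0|^2}2+\frac{\rho_0^\gamma}{\gamma-1}\Big).
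\]
\end{defn}

\begin{thm}[Main result]\label{T2}
Assume \eqref{range}. Let $(\br,\bu)$ be a smooth solution of \eqref{cns} on $[0,T]$, and
let $\eps>0$. There exists a positive continuous function $\rho_0$ with
\[
\|\rho_0-\br(0)\|_{B^s_{p,q}}\le\eps
\]
such that \eqref{cns} has exactly one finite energy weak solution $(\rho,u)$ on $[0,T]$
with data $(\rho_0,\bu(0))$. The density $\rho$ is continuous and positive on
$[0,T]\times\T^d$, it satisfies $|\rho-\br|\le\eps$, and
\[
\rho(t)\notin B^s_{p,\infty}(U)\qquad\text{for every }t\in(0,T]\text{ and every ball }U .
\]
\end{thm}

\begin{rem}
One may take $(\br,\bu)=(1,0)$ and any $T$, so that the fluid starts from rest. We have
$B^s_{p,\min\{p,2\}}\subset W^{s,p}\subset B^s_{p,\infty}$ for $1<p<\infty$, and
$B^1_{1,1}\subset W^{1,1}\subset BV\subset B^1_{1,\infty}$. Hence Theorem~\ref{T2} gives
non-existence of solutions with density in $W^{s,p}$ whenever $p>1$ and $0<s\le d/p$, and
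also in $W^{1,1}$ and $BV$. In particular, local existence fails in the scaling critical
space $(H^{d/2}\cap L^\infty)\times H^{d/2-1}$.
\end{rem}

If $s>0$ and \eqref{range} fails, then $B^s_{p,q}\subset B^{d/p}_{p,1}$, which is the
density space of the critical theory. One reason for the index $q=1$ in that theory is that
it makes the density bounded. Theorem~\ref{T2} shows that this index is still needed when
boundedness, and even continuity, are assumed separately. We stress that the theorem
concerns the order $s$ itself. In contrast with \cite{CMO1,CMO2}, we do not claim that the
density leaves spaces of lower order.

\subsection{Ideas of the proof}

The argument has three steps, which we now describe informally.

\subsubsection{Step 1. The strain created by a small bump}
At small scales viscosity balances pressure, and the roughest part of the velocity is
$\nu^{-1}\na\Delta^{-1}P(\rho)$. This is the effective flux structure of Hoff \cite{H1} and
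Lions \cite{Lions}, which we use in the form of an effective velocity, as in
\cite{Has,DFP}. Suppose that we add $a\,g((x-z)/r)$ to the initial density of a smooth
solution, where $g$ vanishes near the origin. As $r\to0$, the velocity gradient at the
particle issued from $z$ changes by
\begin{equation}\label{idea}
a\,b(t)\int\cK(M(t)y)\,g(y)\dd y+O(a^2).
\end{equation}
Here $b>0$, $M(t)$ is the deformation matrix of this particle, and
\begin{equation}\label{kernel}
\cK(x):=\frac{c_d}{|x|^d}\Big(I-d\,\frac{x\otimes x}{|x|^2}\Big),\qquad
c_d:=|\mathbb S^{d-1}|^{-1},
\end{equation}
is the Hessian of the Newtonian potential. The constant in $O(a^2)$ does not depend on
higher norms of the smooth solution, and so the operation can be repeated.

\subsubsection{Step 2. Norm inflation}
Following the scheme of Bourgain and Li \cite{BL}, we first produce a large deformation by
superposing many scales, and then add a perturbation for it to act on. For the Euler and SQG
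equations the sign of the hyperbolic strain is usually fixed by an odd symmetry
\cite{BL,EJ,CMO2}, which is not available for a density. Instead we concentrate $g$ near
one point, $g\approx-\delta_{e_1}$. Then the main term in \eqref{idea} is close to a
positive multiple of $d\,n\otimes n-I$, where $n=Me_1/|Me_1|$. This matrix stretches the
material vector $Me_1$ without turning it, whatever the ambient flow is. After $\sigma/a$
repetitions at separated scales, $\ell:=\log|Me_1|$ approximately solves the Liouville
equation
\[
\p_\sigma\p_t\ell=(d-1)c_d\,b\,\ee^{-d\ell},
\]
and so it becomes large at all positive times. (Evolution equations in time and scale were
used for vortex patches with corners in \cite{EJ2}.) With $N$ scales and $a\sim1/N$, the
cost in $B^{d/p}_{p,q}$ is $N^{1/q-1}$. We then place a sparse array of bumps in the
deformed region. The flow flattens them, and this gives Theorem~\ref{T1}.

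\subsubsection{Step 3. Gluing}
As in \cite{CMO2}, we add ever smaller pieces to a sequence of smooth solutions, and we prove
uniqueness by comparing an arbitrary solution with the members of this sequence. For the
comparison we use the relative energy inequality of \cite{Ger,FJN}.

\medskip
Section~\ref{S2} collects preliminary facts. Step~1 is carried out in Section~\ref{S3}.
Theorem~\ref{T1} is proved in Section~\ref{S4}, and Theorem~\ref{T2} in Section~\ref{S5}.

\section{Preliminaries}\label{S2}

All constants may depend on $d,\gamma,\mu,\lambda,T,s,p,q$. Except in energy estimates,
$|M|$ is the operator norm of a matrix. We write $B_R$ for the ball of radius $R$ about the
origin of $\R^d$, $\langle f\rangle$ for the mean of $f$, and $\Delta^{-1}f$ for the
mean-free solution $\psi$ of $\Delta\psi=f-\langle f\rangle$. The flows of $u$ and $\bu$
are denoted by $X$ and $\bX$. We recall that
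\begin{equation}\label{jac}
\det\na X(t,x)=\rho(0,x)/\rho(t,X(t,x)).
\end{equation}

We use the following classical facts \cite{Nash,Sol,HLX}. Smooth data with positive density
generate a unique maximal smooth solution, and if its lifespan $T^*$ is finite, then
\begin{equation}\label{cont}
\int_0^{T^*}\|\na u\|_{L^\infty}\dd t=\infty .
\end{equation}
(A two-dimensional solution can be regarded as a three-dimensional one.)

Away from the origin, the kernel of $\na^2\Delta^{-1}$ is smooth, and near the origin it
differs from $\cK$ by a bounded function. Thus, if $f$ is supported in a small ball
$B(x_0,r)$, then
\begin{equation}\label{CZ}
\begin{split}
\|\na^2\Delta^{-1}f\|_{L^\infty}&\le C\big(\|f\|_{L^\infty}+r^{1/2}[f]_{C^{1/2}}\big),\\
|\na^2\Delta^{-1}f(x)|&\le C\|f\|_{L^\infty}\,r^d\,|x-x_0|^{-d}\qquad\text{for }|x-x_0|\ge2r .
\end{split}
\end{equation}

Given $g\in C_c^\infty(B_2)$, $r\le1/8$, and a finite set $Z\subset\T^d$ whose points are at
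least $4r$ apart, we set
\[
g_{r,Z}(x):=\sum_{z\in Z}g\Big(\frac{x-z}r\Big).
\]

\begin{lemma}[Besov norms of bumps]\label{Lbesov}
There is $C_g$, depending only on $g$, such that
\begin{equation}\label{b1}
\|g_{r,Z}\|_{B^s_{p,q}}\le C_g(\#Z)^{1/p}r^{d/p-s}.
\end{equation}
If $r_{j+1}\le r_j/4$ for all $j$, then
\begin{equation}\label{b2}
\Big\|\sum_{j=1}^Ng_{r_j,Z}\Big\|_{B^s_{p,q}}\le C_g(\#Z)^{1/p}N^\alpha,
\end{equation}
where $\alpha:=0$ if $s<d/p$, and $\alpha:=1/q<1$ if $s=d/p$.
\end{lemma}

\begin{proof}
We have $\|D_h^4f\|_{L^p}\le\min\{16\|f\|_{L^p},C|h|^4\|\na^4f\|_{L^p}\}$. Hence, for
$f=g_{r,Z}$, the $k$-th term of the sequence in \eqref{besov} is at most
\[
C_g(\#Z)^{1/p}r^{d/p-s}\min\big\{(2^kr)^s,(2^kr)^{s-4}\big\}.
\]
Summing in $k$ gives \eqref{b1}, and then \eqref{b2} follows for $s<d/p$. If $s=d/p$, the
sum of these bounds over $r=r_1,\dots,r_N$ has $\ell^\infty$ norm at most $C_g(\#Z)^{1/p}$
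and $\ell^1$ norm at most $C_g(\#Z)^{1/p}N$. Interpolation gives \eqref{b2}.
\end{proof}

We set $Y_t:=L^{3/2}(0,t;L^6(\T^d))$. In the next lemma it matters that $c_\Theta$ depends
on $\br$ only through its upper and lower bounds.

\begin{lemma}[Maximal regularity]\label{LMR}
For every $\Theta\ge1$ there is $c_\Theta\in(0,1/(2\Theta)]$ with the following property.
If $\br$ is smooth on $[0,T]\times\T^d$ and $\Theta^{-1}\le\br\le\Theta$, then there is
$C=C(\br,\Theta)$ such that
\begin{equation}\label{MR}
\|\p_tw\|_{Y_t}+\|\na^2w\|_{Y_t}
\le C\big(\|\rho\,\p_tw-\cL w\|_{Y_t}+\|w\|_{Y_t}+\|w(0)\|_{W^{1,6}}\big)
\end{equation}
for all $t\le T$, all smooth vector fields $w$, and all $\rho$ with $|\rho-\br|\le c_\Theta$
on $[0,t]\times\T^d$.
\end{lemma}

\begin{proof}
First let $\rho$ be a constant in $[\Theta^{-1},\Theta]$. The Helmholtz decomposition
reduces $\rho\p_t-\cL$ to two heat operators. Maximal $L^{3/2}$--$L^6$ regularity for the
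heat equation \cite{HPr}, with trace space $B^{2/3}_{6,3/2}\supset W^{1,6}$, gives
\eqref{MR} with a constant $C_\Theta\ge\Theta$. Set $c_\Theta:=1/(4C_\Theta)$.

In general, take a finite smooth partition of unity $\{\chi_i\}$ on $[0,T]\times\T^d$ and
constants $\varrho_i\in[\Theta^{-1},\Theta]$ such that $|\br-\varrho_i|\le c_\Theta$ on the
support of $\chi_i$. Then
\[
(\varrho_i\p_t-\cL)(\chi_iw)=(\varrho_i-\rho)\p_t(\chi_iw)+\chi_i(\rho\p_tw-\cL w)
+\rho(\p_t\chi_i)w-[\cL,\chi_i]w .
\]
We apply the constant coefficient estimate to $\chi_iw$. The first term on the right is
absorbed, since $2c_\Theta C_\Theta=1/2$. We then sum in $i$, and use
$\|\na w\|_{L^6}\le\eta\|\na^2w\|_{L^6}+C_\eta\|w\|_{L^6}$ with small $\eta$ for the
commutators.
\end{proof}

\section{Properties of concentrated perturbations}\label{S3}

In this section $(\br,\bu)$ is a smooth solution on $[0,T]$ with
$\Theta^{-1}\le\br\le\Theta$. We denote by $C$ and $c$ positive constants that may depend
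on this solution.

\subsection{The effective velocity}

Let $(\rho,u)$ be a smooth solution on $[0,T']$, $T'\le T$, with $u(0)=\bu(0)$. We set
\begin{equation}\label{defw}
f:=\rho-\br,\quad v:=u-\bu,\quad\pi:=P(\rho)-P(\br),\quad w:=v-\nu^{-1}\na\Delta^{-1}\pi .
\end{equation}

\begin{lemma}[Control of the effective velocity]\label{Leff}
Suppose that
\begin{equation}\label{boot}
\|f\|_{L^\infty([0,T']\times\T^d)}\le c_\Theta,\qquad
\|\na v\|_{L^{3/2}(0,T';L^\infty)}\le1 .
\end{equation}
Then
\[
\|f\|_{L^\infty(0,T';L^6)}+\|w\|_{L^{3/2}(0,T';W^{2,6})}\le C\|f(0)\|_{L^6},
\]
where $C$ does not depend on $(\rho,u)$ or $T'$.
\end{lemma}

\begin{proof}
We have $|\pi|\le C|f|$, and so $\|v-w\|_{W^{1,6}}\le C\|f\|_{L^6}$. In particular
$\|w(0)\|_{W^{1,6}}\le C\|f(0)\|_{L^6}$. Since $\cL w=\cL v-\na\pi$, subtracting the
equations for the two solutions gives
\begin{align}
\rho\p_tw-\cL w&=-\rho(v\cdot\na u+\bu\cdot\na v)-f(\p_t\bu+\bu\cdot\na\bu)
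-\nu^{-1}\rho\na\Delta^{-1}\p_t\pi,\label{eqw}\\
\p_t\pi&=-\dv\big(P(\rho)v+\pi\bu\big)-(\gamma-1)\big(P(\rho)\dv v+\pi\dv\bu\big),\label{eqpi}\\
\p_tf+u\cdot\na f&=-v\cdot\na\br-\rho\dv v-f\dv\bu .\label{eqf}
\end{align}
Let
\[
m:=1+\|\na u\|_{L^\infty},\qquad y:=\|f\|_{L^6}+\|w\|_{L^6},\qquad
W(t):=\|\p_tw\|_{Y_t}+\|w\|_{L^{3/2}(0,t;W^{2,6})}.
\]
By \eqref{boot}, $\|m\|_{L^{3/2}(0,T')}\le C$. By \eqref{eqpi}, the $L^6$ norm of the
right-hand side of \eqref{eqw} is at most $C(my+\|\na w\|_{L^6})$. Lemma~\ref{LMR} and
interpolation give
\[
W(t)\le C\|f(0)\|_{L^6}+C\|my\|_{L^{3/2}(0,t)} .
\]
By \eqref{eqf}, $\frac{\mathrm d}{\mathrm dt}\|f\|_{L^6}\le Cm\|f\|_{L^6}+C\|w\|_{W^{1,6}}$,
and hence $y(t)\le C\|f(0)\|_{L^6}+CW(t)$. Therefore
\[
y(t)^{3/2}\le C\|f(0)\|_{L^6}^{3/2}+C\int_0^tm^{3/2}y^{3/2},
\]
and the claim follows from Gronwall's inequality.
\end{proof}

\subsection{Evolution of a sparse family of bumps}

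For $z\in\T^d$ we set
\[
A_z(t):=\na\bu(t,\bX(t,z)),\qquad M_z(t):=\na\bX(t,z),\qquad\varrho_z(t):=\br(t,\bX(t,z)),
\]
so that $\p_tM_z=A_zM_z$ and $M_z(0)=I$. We also set
\[
\vartheta_z(t):=\exp\Big(-\frac\gamma\nu\int_0^t\varrho_z^\gamma\Big),\qquad
\kappa_z(t):=\frac{\varrho_z(t)}{\varrho_z(0)}\vartheta_z(t),\qquad
b_z(t):=\frac{P'(\varrho_z(t))}\nu\vartheta_z(t).
\]
There is $b_0\in(0,1)$, depending only on $\Theta$, such that
\begin{equation}\label{b0}
b_0\le\kappa_z(t),\,b_z(t)\le b_0^{-1}.
\end{equation}

\begin{prop}[Bumps]\label{Pbump}
Let $\Theta,L\ge1$ and $g\in C_c^\infty(B_2)$. There exist $a_0,C_0>0$, depending only on
$\Theta,L,g$, with the following property. Let $(\br,\bu)$ be as above, and fix
$a\in(0,a_0]$ and $\theta\in(0,1)$. For each small $r$ let $Z_r\subset\T^d$ be a finite set
whose points are at least $r^\theta$ apart and satisfy $\int_0^T|A_z|\dd t\le L$. Then, for
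all sufficiently small $r$, the solution $(\rho,u)$ with data
\[
\rho(0)=\br(0)+a\,g_{r,Z_r},\qquad u(0)=\bu(0)
\]
is smooth on $[0,T]$, and the following hold.
\begin{enumerate}
\item[(i)] The maps $X(t)$ and their inverses are Lipschitz, uniformly in $t$ and $r$.
Moreover $X-\bX=o(1)$, $\rho-\br=O(a)+o(1)$, and
\[
\Big|\log\frac{\rho(t,X(t,x))}{\br(t,\bX(t,x))}\Big|
\le\Big|\log\frac{\rho(0,x)}{\br(0,x)}\Big|+o(1).
\]
\item[(ii)] For $z\in Z_r$,
\[
\rho\big(t,X(t,z)+rM_z(t)y\big)=\varrho_z(t)+a\kappa_z(t)g(y)+O(a^2)+o(1).
\]
\item[(iii)] If $g$ vanishes near the origin, then for $z\in Z_r$
\[
\int_0^T\Big|\na u(t,X(t,z))-A_z(t)-a\,b_z(t)\int\cK(M_z(t)y)g(y)\dd y\Big|\dd t
=O(a^2)+o(1).
\]
\end{enumerate}
Here $|O(a^k)|\le C_0a^k$, and $o(1)$ tends to zero as $r\to0$ with all other parameters
fixed, uniformly in $t\in[0,T]$, $x\in\T^d$, $z\in Z_r$, and $y$ in bounded sets.
\end{prop}

\begin{proof}
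The constant $C_0$ may change from line to line, but it depends only on $\Theta,L,g$. No
constant depends on $r$. If $a_0\|g\|_{L^\infty}<c_\Theta$, then the solution is smooth and
satisfies \eqref{boot} on some interval $[0,T']$. We work on any such interval. All
estimates are uniform in $T'$.

\emph{The flow.} By \eqref{boot}, $X(t)$ and its inverse have Lipschitz constants at most
$C$. The support of $f(0)$ has measure at most $Cr^{d(1-\theta)}$, so Lemma~\ref{Leff} gives
\begin{equation}\label{wsmall}
\|f\|_{L^\infty_tL^6_x}+\|w\|_{L^{3/2}_tW^{2,6}_x}=o(1).
\end{equation}
Since $W^{1,6}\subset C^{1/2}$, we get $\|v\|_{L^1_tL^\infty_x}=o(1)$, and hence
$X-\bX=o(1)$.

Fix any $R$, and let $z\in Z_r$ and $x,x'\in B(z,Rr)$. The segment joining $X(t,x)$ and
$X(t,x')$ lies within distance $o(1)$ of $\bX(t,z)$. Thus $V:=X(t,x)-X(t,x')$ solves
$\p_tV=(A_z+E)V$ with $|E(t)|\le\|\na v(t)\|_{L^\infty}+o(1)$. For small $r$ it follows that
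\begin{equation}\label{local}
\begin{gathered}
C_0^{-1}|x-x'|\le|V|\le C_0|x-x'|,\\
|V-M_z(x-x')|\le C_0\big(\|\na v\|_{L^1_tL^\infty_x}+o(1)\big)|x-x'| .
\end{gathered}
\end{equation}
The constant $C_0$ does not depend on $R$.

\emph{The density.} Let $G:=\dv u-\nu^{-1}P(\rho)$, and define $\bar G$ in the same way.
By \eqref{defw}, $G-\bar G=\dv w-\nu^{-1}\langle\pi\rangle$. So \eqref{wsmall} gives
\begin{equation}\label{G}
\|G-\bar G\|_{L^1_tC^{1/2}_x}=o(1).
\end{equation}
The function $\phi(t,x):=\log\rho(t,X(t,x))$ solves
\begin{equation}\label{ode}
\p_t\phi=-\nu^{-1}P(\ee^\phi)-G(t,X(t,x)).
\end{equation}
Since $P$ is increasing, any two solutions of $\phi_i'=-\nu^{-1}P(\ee^{\phi_i})-G_i(t)$ satisfy
\begin{equation}\label{contr}
|\phi_1-\phi_2|(t)\le|\phi_1-\phi_2|(0)+\int_0^t|G_1-G_2| .
\end{equation}
We compare \eqref{ode} with the same equation for $(\br,\bu)$, using \eqref{G} and
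$X-\bX=o(1)$. This gives the logarithmic inequality in (i). As $\br$ is Lipschitz, we deduce
\begin{equation}\label{imp1}
\|f\|_{L^\infty}\le C_0a+o(1).
\end{equation}

Let $\tilde\phi$ solve \eqref{ode}, with the same $G$ and $X$, but with
$\tilde\phi(0)=\log\br(0)$. Define $\tr$ by $\tr(t,X(t,x)):=\ee^{\tilde\phi(t,x)}$. By the
same comparison, $\tr-\br=o(1)$ uniformly. Applying \eqref{contr} to two different particles
shows that $\tilde\phi$, and hence $\tr$, is bounded in $L^\infty_tC^{1/2}_x$ by $C$. By
interpolation, $P(\tr)-P(\br)=o(1)$ in $L^\infty_tC^{1/4}_x$. The Schauder estimate gives
\begin{equation}\label{smoothpart}
\|\na^2\Delta^{-1}(P(\tr)-P(\br))\|_{L^\infty}=o(1).
\end{equation}

\emph{The velocity gradient.} Since $\phi=\tilde\phi$ outside the balls $B(z,2r)$, we can write
\[
P(\rho)-P(\tr)=\sum_{z\in Z_r}\pi_z,
\]
where $\pi_z(t)$ is supported in $X(t,B(z,2r))\subset B(X(t,z),C_0r)$. By \eqref{contr} we
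have $|\pi_z|\le C_0a$, and for $x,x'\in B(z,Rr)$
\[
|\phi(t,x)-\phi(t,x')|+|\tilde\phi(t,x)-\tilde\phi(t,x')|
\le\big(C_0ar^{-1/2}+C\big)|x-x'|^{1/2}.
\]
Choose $R$, independent of $r$, so that $X(t,B(z,Rr))$ contains the $r$-neighbourhood of the
support of $\pi_z$. For pairs of points at distance at most $r$ we use the last estimate and
\eqref{local}. For the other pairs we use the bound on $|\pi_z|$. We obtain
\[
\|\pi_z\|_{L^\infty}+r^{1/2}[\pi_z]_{C^{1/2}}\le C_0a+o(1).
\]
By \eqref{CZ}, $\|\na^2\Delta^{-1}\pi_z\|_{L^\infty}\le C_0a+o(1)$. The points $X(t,z)$ are
at least $2cr^\theta$ apart. So, for each $x$, at most one of them lies in
$B(x,cr^\theta)$, and by \eqref{CZ} the others contribute
\begin{equation}\label{far}
\sum_{z:\,|x-X(t,z)|\ge cr^\theta}|\na^2\Delta^{-1}\pi_z(x)|
\le Cr^{d(1-\theta)}\log(1/r)=o(1).
\end{equation}
Now
\begin{equation}\label{split}
\na v=\na w+\nu^{-1}\na^2\Delta^{-1}(P(\tr)-P(\br))+\nu^{-1}\sum_z\na^2\Delta^{-1}\pi_z ,
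\end{equation}
and so \eqref{wsmall}, \eqref{smoothpart} and \eqref{far} give
\begin{equation}\label{imp2}
\|\na v\|_{L^{3/2}_tL^\infty_x}\le C_0a+o(1).
\end{equation}
Take $a_0$ such that $C_0a_0\le c_\Theta/2$. For small $r$, \eqref{imp1} and \eqref{imp2}
strictly improve \eqref{boot}. By continuity and \eqref{cont}, the solution is smooth on
$[0,T]$, and all of the above holds with $T'=T$. This proves (i).

\emph{The expansions.} Let $x=z+ry$ with $y$ in a bounded set. By \eqref{ode},
\[
\p_t(\phi-\tilde\phi)=-\Big(\frac\gamma\nu\varrho_z^\gamma+O(a)+o(1)\Big)(\phi-\tilde\phi),
\qquad
(\phi-\tilde\phi)(0)=\frac{a\,g(y)}{\varrho_z(0)}+O(a^2)+o(1).
\]
Since $\ee^{\tilde\phi}=\varrho_z+o(1)$, we get
\begin{equation}\label{exp1}
(\rho-\tr)(t,X(t,z+ry))=a\kappa_z(t)g(y)+O(a^2)+o(1).
\end{equation}
By \eqref{local} and \eqref{imp2},
\begin{equation}\label{exp2}
X(t,z+ry)=X(t,z)+rM_z(t)\big(y+(O(a)+o(1))|y|\big).
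\end{equation}

For (ii), write $X(t,z)+rM_zy=X(t,z+ry')$. By (i), $y'$ lies in a bounded set. By
\eqref{exp2}, $|y-y'|\le(C_0a+o(1))|y'|$, and this is at most $|y'|/2$ if $a_0$ and $r$ are
small. Thus $g(y)=g(y')=0$ when $|y'|\ge4$, and in every case $g(y')=g(y)+O(a)+o(1)$. Now
(ii) follows from \eqref{exp1}.

For (iii), evaluate \eqref{split} at $X(t,z)$, and note that
$\na\bu(t,X(t,z))=A_z+o(1)$. All terms on the right of \eqref{split} are $o(1)$ in
$L^1(0,T)$, except the one containing $\pi_z$. Since $\pi_z$ vanishes near $X(t,z)$, that
term equals
\[
\nu^{-1}\int\cK\Big(\frac{X(t,z+ry)-X(t,z)}r\Big)\,\pi_z(t,X(t,z+ry))\,
\det\na X(t,z+ry)\dd y+o(1),
\]
where the integral is over the support of $g$. By \eqref{exp2}, \eqref{exp1} and
\eqref{jac}, the three factors equal
\[
\cK(M_zy)+O(a),\qquad aP'(\varrho_z)\kappa_zg(y)+O(a^2),\qquad
\varrho_z(0)/\varrho_z(t)+O(a),
\]
up to $o(1)$. This gives (iii).
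\end{proof}

\section{Norm inflation}\label{S4}

\subsection{The background flow}

We first create a large deformation at finitely many prescribed particles.

\begin{prop}[Large deformation]\label{Pdef}
Let $(\br,\bu)$ be a smooth solution on $[0,T]$ with $2\Theta^{-1}\le\br\le\Theta/2$. Let
$Z\subset\T^d$ be finite, $\tau\in(0,T)$, $\Lambda>1$ and $\eps>0$. There is a smooth
solution $(\rho,u)$ on $[0,T]$ with $u(0)=\bu(0)$ and $\Theta^{-1}\le\rho\le\Theta$ such that
\begin{equation}\label{close}
\|\rho(0)-\br(0)\|_{B^s_{p,q}}+\|\rho-\br\|_{L^\infty_{t,x}}+\|X-\bX\|_{L^\infty_{t,x}}\le\eps
\end{equation}
and
\[
|\na X(t,z)e_1|\ge\Lambda\qquad\text{for all }z\in Z,\ t\in[\tau,T].
\]
\end{prop}

\begin{proof}
\emph{Parameters.} Let $b_0$ be as in \eqref{b0}, and set
\[
L_0:=\int_0^T\|\na\bu\|_{L^\infty}\dd t,\qquad J_0:=\log\Lambda+L_0+1 .
\]
Choose $S\ge1$ such that
\begin{equation}\label{S}
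c_db_0S\tau\,\ee^{-d(L_0+1+J_0)}\ge J_0,
\end{equation}
and set
\[
L:=L_0+1+2c_db_0^{-1}ST\,\ee^{d(L_0+1)},\qquad\eta:=(2S\ee^{2L+2})^{-1}.
\]
Let $g\le0$ be smooth, with $\int g=-1$, and supported in a ball about $e_1$ of radius less
than $1/2$. We take the radius so small that
\begin{equation}\label{gchoice}
b_0^{-1}T\,\Big|\int\cK(My)g(y)\dd y+\cK(Me_1)\Big|\le\frac\eta2
\qquad\text{whenever }|M|,|M^{-1}|\le\ee^L .
\end{equation}
Let $a_0,C_0$ be the constants of Proposition~\ref{Pbump} for $\Theta,L,g$. Finally, let $N$
be a large integer and $a:=S/N$. In particular we require $a\le a_0$ and $C_0a\le\eta/4$.

\emph{The iteration.} Starting from $(\rho^0,u^0):=(\br,\bu)$, we construct smooth solutions
$(\rho^j,u^j)$ on $[0,T]$, $j\le N$, with flows $X^j$ and with data
\[
\rho^{j+1}(0)=\rho^j(0)+a\,g_{r_{j+1},Z},\qquad u^{j+1}(0)=\bu(0).
\]
Each radius will be at most a quarter of the preceding one, so the added functions have
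disjoint supports. For $z\in Z$, which we omit from the notation, let
\[
A_j(t):=\na u^j(t,X^j(t,z)),\quad M_j(t):=\na X^j(t,z),\quad
\ell_j:=\log|M_je_1|,\quad n_j:=\frac{M_je_1}{|M_je_1|}.
\]
The induction hypothesis is
\begin{equation}\label{ind}
\Theta^{-1}\le\rho^j\le\Theta,\qquad\int_0^T|A_j|\dd t\le L\quad\text{for all }z\in Z .
\end{equation}
It holds for $j=0$. Suppose that it holds up to some $j<N$. We apply
Proposition~\ref{Pbump} to $(\rho^j,u^j)$ with $Z_r=Z$ and $\theta=1/2$. We take $r_{j+1}$
so small that the $o(1)$ terms in (i) and (iii) are at most $\min\{N^{-2},a\eta/4\}$.

Summing (i) over the steps made so far, and using the disjointness of the supports, we get
\begin{equation}\label{sumi}
|X^{j+1}-\bX|\le\frac1N,\qquad
\Big|\log\frac{\rho^{j+1}(t,X^{j+1})}{\br(t,\bX)}\Big|\le2\Theta a\|g\|_{L^\infty}+\frac1N .
\end{equation}
For large $N$ the last bound is less than $\log2$. This gives the first part of \eqref{ind}
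for $j+1$.

Let $b^j$ be the function $b_z$ associated with $(\rho^j,u^j)$. By (iii), \eqref{gchoice}
and \eqref{kernel},
\begin{equation}\label{step}
A_{j+1}=A_j+\beta_j\,(d\,n_j\otimes n_j-I)+E_j,\qquad
\beta_j:=a\,c_d\,b^j\,\ee^{-d\ell_j}>0,
\end{equation}
where
\[
\int_0^T|E_j|\dd t\le a\eta=\frac{\ee^{-2L-2}}{2N}.
\]
Since $\beta_j\le ac_db_0^{-1}\ee^{dL}$, both $A_{j+1}$ and $A_{j+1}-E_j$ have norm at most
$L+1$ in $L^1(0,T)$, provided that $N$ is large.

Now $(d\,n_j\otimes n_j-I)M_je_1=(d-1)M_je_1$. Therefore the vector
\[
V(t):=\exp\Big((d-1)\int_0^t\beta_j\Big)M_j(t)e_1
\]
solves $\p_tV=(A_{j+1}-E_j)V$ with $V(0)=e_1$. By Duhamel's formula,
\[
|M_{j+1}(t)e_1-V(t)|\le\ee^{L+1}\int_0^t|E_j|\,|V|
\le\ee^{2L+2}|V(t)|\int_0^T|E_j|\le\frac{|V(t)|}{2N}.
\]
Thus $|\ell_{j+1}-\ell_j-(d-1)\int_0^t\beta_j|\le1/N$. We sum these inequalities and use
$|\ell_0|\le L_0$ to obtain
\begin{equation}\label{ell}
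\Big|\ell_k(t)-(d-1)\sum_{i<k}\int_0^t\beta_i\Big|\le L_0+1
\qquad\text{for }k\le j+1,\ t\in[0,T].
\end{equation}
In particular $\ell_k\ge-L_0-1$, and so $\beta_k\le ac_db_0^{-1}\ee^{d(L_0+1)}$ for
$k\le j$. Since $|d\,n_k\otimes n_k-I|\le2$, summing \eqref{step} gives
\[
\int_0^T|A_{j+1}|\dd t\le L_0+2NaT\,c_db_0^{-1}\ee^{d(L_0+1)}+1=L .
\]
This completes the induction. None of the conditions on $N$ depends on $j$ or on the radii.

\emph{Conclusion.} Let $(\rho,u):=(\rho^N,u^N)$. By \eqref{b2},
\[
\|\rho(0)-\br(0)\|_{B^s_{p,q}}\le C_g(\#Z)^{1/p}SN^{\alpha-1},
\]
and $\alpha<1$. Together with \eqref{sumi} and the Lipschitz continuity of $\br$, this gives
\eqref{close} for large $N$.

Set $J:=(d-1)\sum_{i<N}\int_0^\tau\beta_i$. Suppose that $J<J_0$. Then \eqref{ell} gives
$\ell_k\le L_0+1+J_0$ on $[0,\tau]$ for all $k$. By \eqref{S},
\[
J\ge Na\,c_db_0\tau\,\ee^{-d(L_0+1+J_0)}\ge J_0,
\]
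which is a contradiction. Hence $J\ge J_0$. Since the $\beta_i$ are positive, \eqref{ell}
gives $\ell_N(t)\ge J_0-L_0-1=\log\Lambda$ for all $t\in[\tau,T]$.
\end{proof}

\subsection{The perturbation}

\begin{proof}[Proof of Theorem~\ref{T1}]
Fix $\Theta$ with $2\Theta^{-1}\le\br\le\Theta/2$, and let $b_0$ be as in \eqref{b0}. Fix a
finite set $Z$ such that, for every $t\in[0,T]$, each point of $\T^d$ is within $\eps/4$ of
$\bX(t,Z)$. Fix $g\in C_c^\infty(B_2)$ with $g=1$ on $B_1$. With $C_g$ from
Lemma~\ref{Lbesov}, let
\[
\delta:=\frac\eps{4C_g(\#Z)^{1/p}},
\]
and choose $\sigma\in(0,1)$ such that
\begin{equation}\label{sigma}
\tfrac12b_0\Theta^{-2}\delta\,(4\sigma)^{-s}\ge\eps^{-1}.
\end{equation}

Apply Proposition~\ref{Pdef} with $\tau=\eps$, $\Lambda=\Theta^2\sigma^{1-d}$, and $\eps/4$
in place of $\eps$. Denote the resulting solution by $(\hat\rho,\hat u)$ and its flow by
$\hat X$, and let $M_z(t):=\na\hat X(t,z)$. By \eqref{jac}, $|\det M_z|\le\Theta^2$.
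Therefore, for $z\in Z$ and $t\in[\eps,T]$, the smallest singular value of $M_z(t)$ is at
most $(\Theta^2/\Lambda)^{1/(d-1)}=\sigma$.

Choose $r_*>0$ so small that the balls $B(z,2r_*)$, $z\in Z$, are disjoint, and that
\begin{equation}\label{near}
|M_{z'}(t)^{-1}M_z(t)-I|\le\tfrac14,\qquad|\hat X(t,z')-\hat X(t,z)|\le\tfrac\eps4
\end{equation}
for $z\in Z$, $z'\in B(z,r_*)$ and $t\in[0,T]$. Let
$L:=1+\int_0^T\|\na\hat u\|_{L^\infty}\dd t$, and let $a_0,C_0$ be given by
Proposition~\ref{Pbump} for $\Theta,L,g$. Fix $a>0$ such that
\[
a\le\min\{a_0,\delta\},\qquad C_0a\le\min\{b_0/64,\ \eps/8\}.
\]
For small $r$ set $N_r:=\lceil(\delta/a)^pr^{sp-d}\rceil$. Since $a\le\delta$ and $sp\le d$,
\begin{equation}\label{Nr}
\delta\le aN_r^{1/p}r^{d/p-s}\le2\delta .
\end{equation}
Let $\theta:=1-sp/(2d)\in(0,1)$. Then $N_rr^{\theta d}\to0$ as $r\to0$. So, for small $r$,
we can choose $N_r$ points in each ball $B(z,r_*)$, $z\in Z$, all at least $r^\theta$ apart.
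Let $Z_r$ be the set of all these points, and let $(\rho,u)$ be the solution with data
\[
\rho(0)=\hat\rho(0)+a\,g_{r,Z_r},\qquad u(0)=\bu(0).
\]
By Proposition~\ref{Pbump}, applied to $(\hat\rho,\hat u)$, this solution is smooth on
$[0,T]$ for small $r$, and $|\rho-\hat\rho|\le\eps/4$. By \eqref{b1} and \eqref{Nr},
$\|a\,g_{r,Z_r}\|_{B^s_{p,q}}\le\eps/2$. This proves \eqref{small}.

Now let $t\in[\eps,T]$ and $x\in\T^d$. Pick $z\in Z$ with $|\bX(t,z)-x|\le\eps/4$, and a
unit vector $\xi$ with $|M_z(t)\xi|\le\sigma$. Set
\[
h:=4rM_z(t)\xi,\qquad\text{so that}\qquad h_0:=4r\ee^{-L}\le|h|\le4r\sigma\le\eps .
\]
Consider the $N_r$ ellipsoids
\[
Q_{z'}:=X(t,z')+rM_{z'}(t)B_1,\qquad z'\in Z_r\cap B(z,r_*).
\]
By Proposition~\ref{Pbump}(i), \eqref{close} and \eqref{near}, for small $r$ they are
disjoint and contained in $B(x,\eps)$. By \eqref{jac}, each has measure at least
$\Theta^{-2}r^d$.

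If $x'=X(t,z')+rM_{z'}y\in Q_{z'}$, then
\[
x'+kh=X(t,z')+rM_{z'}y_k,\qquad y_k:=y+4kM_{z'}^{-1}M_z\xi .
\]
By \eqref{near}, $2\le|y_k|\le21$ for $k=1,\dots,4$. Thus $g(y_k)=0$ for these $k$, while
$g(y_0)=1$. Proposition~\ref{Pbump}(ii) gives, for small $r$,
\[
|D_h^4\rho(t,x')|\ge ab_0-16\big(C_0a^2+o(1)\big)\ge\tfrac12ab_0 .
\]
Hence, by \eqref{Nr} and \eqref{sigma},
\[
\|D_h^4\rho(t)\|_{L^p(B(x,\eps))}\ge\tfrac12ab_0\big(N_r\Theta^{-2}r^d\big)^{1/p}
\ge\tfrac12b_0\Theta^{-2}\delta\,r^s\ge\eps^{-1}|h|^s .
\]
The smallness conditions on $r$ do not depend on $t$ or $x$, so \eqref{large} follows.
\end{proof}

\section{Instantaneous loss of regularity}\label{S5}

\subsection{A lemma for existence and uniqueness}

The following is a quantitative form of weak--strong uniqueness \cite{Ger,FJN}. We include
the argument in the form that we need.

\begin{lemma}[Stability lemma]\label{Lstab}
Let $(\br,\bu)$ be a smooth solution on $[0,T]$. There is $C=C(\br,\bu)$ with the following
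property. If $(\rho,u)$ is a finite energy weak solution with data $(\rho_0,\bu(0))$, and
$\delta:=\|\rho_0-\br(0)\|_{L^\infty}\le\frac12\inf\br(0)$, then
\[
\|\rho-\br\|_{L^\infty_tL^1_x}+\|\sqrt\rho\,(u-\bu)\|_{L^\infty_tL^2_x}
+\|u-\bu\|_{L^2_tH^1_x}\le C\delta .
\]
\end{lemma}

\begin{proof}
Let $v:=u-\bu$ and
\[
\Pi:=P(\rho)-P(\br)-P'(\br)(\rho-\br)\ge0,\qquad
\cE(t):=\int\Big(\frac{\rho|v|^2}2+\frac\Pi{\gamma-1}\Big).
\]
Test the momentum equation with $\bu$, test the continuity equation with
$\frac12|\bu|^2-\frac\gamma{\gamma-1}\br^{\gamma-1}$, and combine the results with the energy
inequality. This gives the relative energy inequality (see \cite{FJN}): for almost every $t$,
\begin{equation}\label{rel}
\cE(t)+\mu\int_0^t\!\!\int|\na v|^2\le\cE(0)
-\int_0^t\!\!\int\Big(\rho\,(v\cdot\na\bu)\cdot v+\Pi\dv\bu
+\frac{\rho-\br}{\br}\,\cL\bu\cdot v\Big).
\end{equation}
The first two terms in the last integral contribute at most $C\int_0^t\cE$.

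For the third term, note that $\Pi\ge c|\rho-\br|^2$ where $\rho\le2\sup\br$, and that
$\Pi\ge c\rho$ elsewhere. On the latter set $|\rho-\br||v|\le\rho+\rho|v|^2$. Hence
\[
\int|\rho-\br||v|\le C\cE^{1/2}\|v\|_{L^2}+C\cE,\qquad
\|\rho-\br\|_{L^1}\le C(\cE^{1/2}+\cE).
\]
The mass of $\rho(t)$ is bounded below and its $L^\gamma$ norm is bounded above. So
$\rho(t)\ge c$ on a set of measure at least $c$, and the Poincar\'e inequality gives
$\|v\|_{L^2}\le C\|\na v\|_{L^2}+C\cE^{1/2}$. Therefore \eqref{rel} implies
\[
\cE(t)+\frac\mu2\int_0^t\!\!\int|\na v|^2\le\cE(0)+C\int_0^t\cE .
\]
Since $\cE(0)\le C\delta^2$, the claim follows from Gronwall's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

Let $(\rho^0,u^0):=(\br,\bu)$, and fix
\[
0<\eps_1<\min\{\eps/2,\ T,\ 1/10,\ \tfrac18\inf\br\}.
\]
For $j\ge1$, let $(\rho^j,u^j)$ and $h_j$ be the solution and the constant given by
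Theorem~\ref{T1} for $(\rho^{j-1},u^{j-1})$ and $\eps_j$. Let $C_j$ be the constant of
Lemma~\ref{Lstab} for $(\rho^j,u^j)$, and then set
\begin{equation}\label{epsj}
\eps_{j+1}:=\min\Big\{\frac{\eps_j}2,\ \frac{h_j^s}{32},\ \frac{2^{-j}}{C_j}\Big\}.
\end{equation}

By \eqref{small}, $\rho^j$ converges uniformly on $[0,T]\times\T^d$ to a continuous function
$\rho$, and
\begin{equation}\label{tail}
\|\rho(0)-\rho^j(0)\|_{B^s_{p,q}}+\|\rho-\rho^j\|_{L^\infty_{t,x}}\le2\eps_{j+1}
\qquad\text{for }j\ge0 .
\end{equation}
All the functions $\rho^j$ and $\rho$ are at least $\frac34\inf\br$. Set $\rho_0:=\rho(0)$.
The case $j=0$ of \eqref{tail} gives the smallness claims of the theorem.

For existence, we apply Lemma~\ref{Lstab} to the smooth solutions $(\rho^j,u^j)$ and
$(\rho^{j+1},u^{j+1})$. By \eqref{epsj}, the sequence $u^j$ converges in
$C([0,T];L^2)\cap L^2(0,T;H^1)$ to some $u$. Together with the uniform convergence of the
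densities, this lets us pass to the limit in \eqref{cns} and in the energy identity. Thus
$(\rho,u)$ is a finite energy weak solution with data $(\rho_0,\bu(0))$.

For the loss of regularity, fix $t\in(0,T]$ and a ball $U$ with centre $x$. For all large
$j$ we have $t\ge\eps_j$ and $B(x,5\eps_j)\subset U$. Let $h$, with $h_j\le|h|\le\eps_j$, be
the vector given by \eqref{large} for $\rho^j$, $t$ and $x$. By \eqref{tail} and
\eqref{epsj},
\[
\|D_h^4\rho(t)\|_{L^p(B(x,\eps_j))}\ge\eps_j^{-1}|h|^s-32\eps_{j+1}
\ge(\eps_j^{-1}-1)|h|^s .
\]
The left-hand side involves only the values of $\rho(t)$ in $U$. If $\rho(t)$ belonged to
$B^s_{p,\infty}(U)$, it would be at most $C|h|^s$ with $C$ independent of $j$. Since
$\eps_j\to0$, we conclude that $\rho(t)\notin B^s_{p,\infty}(U)$.

Finally, let $(\rho',u')$ be any finite energy weak solution with data $(\rho_0,\bu(0))$.
By Lemma~\ref{Lstab}, \eqref{tail} and \eqref{epsj},
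\[
\|\rho'-\rho^j\|_{L^\infty_tL^1_x}+\|u'-u^j\|_{L^2_tH^1_x}\le2C_j\eps_{j+1}\le2^{1-j}.
\]
Letting $j\to\infty$ gives $(\rho',u')=(\rho,u)$ almost everywhere. By weak continuity in
time, $\rho'(t)=\rho(t)$ for every $t\in[0,T]$. \qed

\begin{thebibliography}{CMO2}

\bibitem[ACM]{ACM} G.~Alberti, G.~Crippa, and A.~L. Mazzucato.
Loss of regularity for the continuity equation with non-Lipschitz velocity field.
\emph{Ann. PDE}, 5, 2019.

\bibitem[BJ]{BJ} D.~Bresch and P.-E. Jabin.
Global existence of weak solutions for compressible Navier--Stokes equations:
thermodynamically unstable pressure and anisotropic viscous stress tensor.
\emph{Ann. of Math.}, 188:577--684, 2018.

\bibitem[BL]{BL} J.~Bourgain and D.~Li.
Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces.
\emph{Invent. Math.}, 201:97--157, 2015.

\bibitem[CM]{CM} D.~C\'ordoba and L.~Mart\'inez-Zoroa.
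Non existence and strong ill-posedness in $C^k$ and Sobolev spaces for SQG.
\emph{Adv. Math.}, 407:108570, 2022.

\bibitem[CMO1]{CMO1} D.~C\'ordoba, L.~Mart\'inez-Zoroa, and W.~S. O\.za\'nski.
Instantaneous gap loss of Sobolev regularity for the 2D incompressible Euler equations.
\emph{Duke Math. J.}, 173:1931--1971, 2024.

\bibitem[CMO2]{CMO2} D.~C\'ordoba, L.~Mart\'inez-Zoroa, and W.~S. O\.za\'nski.
Instantaneous continuous loss of regularity for the SQG equation. 2024. arXiv:2409.18900.

\bibitem[CMX]{CMX} Q.~Chen, C.~Miao, and Y.~Xie.
Instantaneous gap loss of Sobolev regularity for the surface quasi-geostrophic equation.
2026. arXiv:2610.12011.

\bibitem[CMZ]{CMZ} Q.~Chen, C.~Miao, and Z.~Zhang.
On the ill-posedness of the compressible Navier--Stokes equations in the critical Besov spaces.
\emph{Rev. Mat. Iberoam.}, 31:1375--1402, 2015.

\bibitem[D1]{D1} R.~Danchin.
Global existence in critical spaces for compressible Navier--Stokes equations.
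\emph{Invent. Math.}, 141:579--614, 2000.

\bibitem[D2]{D2} R.~Danchin.
A Lagrangian approach for the compressible Navier--Stokes equations.
\emph{Ann. Inst. Fourier}, 64:753--791, 2014.

\bibitem[DFP]{DFP} R.~Danchin, F.~Fanelli, and M.~Paicu.
A well-posedness result for viscous compressible fluids with only bounded density.
\emph{Anal. PDE}, 13:275--316, 2020.

\bibitem[DM]{DM} R.~Danchin and P.~B. Mucha.
The incompressible Navier--Stokes equations in vacuum.
\emph{Comm. Pure Appl. Math.}, 72:1351--1385, 2019.

\bibitem[EJ1]{EJ} T.~M. Elgindi and I.-J. Jeong.
Ill-posedness for the incompressible Euler equations in critical Sobolev spaces.
\emph{Ann. PDE}, 3, 2017.

\bibitem[EJ2]{EJ2} T.~M. Elgindi and I.-J. Jeong.
On singular vortex patches, I: Well-posedness issues.
\emph{Mem. Amer. Math. Soc.}, 283, 2023.

\bibitem[FJN]{FJN} E.~Feireisl, B.~J. Jin, and A.~Novotn\'y.
Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible
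Navier--Stokes system. \emph{J. Math. Fluid Mech.}, 14:717--730, 2012.

\bibitem[FNP]{FNP} E.~Feireisl, A.~Novotn\'y, and H.~Petzeltov\'a.
On the existence of globally defined weak solutions to the Navier--Stokes equations.
\emph{J. Math. Fluid Mech.}, 3:358--392, 2001.

\bibitem[Ge]{Ger} P.~Germain.
Weak-strong uniqueness for the isentropic compressible Navier--Stokes system.
\emph{J. Math. Fluid Mech.}, 13:137--146, 2011.

\bibitem[Ha]{Has} B.~Haspot.
Existence of global strong solutions in critical spaces for barotropic viscous fluids.
\emph{Arch. Ration. Mech. Anal.}, 202:427--460, 2011.

\bibitem[HiP]{HPr} M.~Hieber and J.~Pr\"uss.
Heat kernels and maximal $L^p$--$L^q$ estimates for parabolic evolution equations.
\emph{Comm. Partial Differential Equations}, 22:1647--1669, 1997.

\bibitem[HLX]{HLX} X.~Huang, J.~Li, and Z.~Xin.
Blowup criterion for viscous baratropic flows with vacuum states.
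\emph{Comm. Math. Phys.}, 301:23--35, 2011.

\bibitem[Ho1]{H1} D.~Hoff.
Global solutions of the Navier--Stokes equations for multidimensional compressible flow with
discontinuous initial data. \emph{J. Differential Equations}, 120:215--254, 1995.

\bibitem[Ho2]{H2} D.~Hoff.
Dynamics of singularity surfaces for compressible, viscous flows in two space dimensions.
\emph{Comm. Pure Appl. Math.}, 55:1365--1407, 2002.

\bibitem[HoP]{HP} D.~Hoff and M.~Perepelitsa.
Instantaneous boundary tangency and cusp formation in two-dimensional fluid flow.
\emph{SIAM J. Math. Anal.}, 41:753--780, 2009.

\bibitem[HoS]{HS} D.~Hoff and M.~M. Santos.
Lagrangean structure and propagation of singularities in multidimensional compressible flow.
\emph{Arch. Ration. Mech. Anal.}, 188:509--543, 2008.

\bibitem[IO]{IO} T.~Iwabuchi and T.~Ogawa.
Ill-posedness for the compressible Navier--Stokes equations under barotropic condition in
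limiting Besov spaces. \emph{J. Math. Soc. Japan}, 74:353--394, 2022.

\bibitem[Li]{Lions} P.-L. Lions.
\emph{Mathematical topics in fluid mechanics. Vol.~2: Compressible models}.
Oxford University Press, 1998.

\bibitem[Na]{Nash} J.~Nash.
Le probl\`eme de Cauchy pour les \'equations diff\'erentielles d'un fluide g\'en\'eral.
\emph{Bull. Soc. Math. France}, 90:487--497, 1962.

\bibitem[SK]{SK} K.~R. Shikh Khalil.
Strong ill-posedness of the 2d incompressible Euler equation in critical Besov spaces.
2026. arXiv:2606.08924.

\bibitem[So]{Sol} V.~A. Solonnikov.
Solvability of the initial-boundary-value problem for the equations of motion of a viscous
compressible fluid. \emph{J. Soviet Math.}, 14:1120--1133, 1980.

\end{thebibliography}
\end{document}
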